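\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Jh}{J_{\mathrm{hom}}}
\newcommand{\Eh}{E_{\mathrm{hom}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\title{Random nanochains with interactions of infinite range:\\ $\Gamma$-limit and sharp convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuum limit of a chain in which every particle may interact with every other one through a random potential. Lauerbach, Neukamm, Sch\"affner and Schl\"omerkemper found the $\Gamma$-limit for finitely many interacting neighbours and uniformly controlled, H\"older continuous potentials of Lennard-Jones shape. We prove almost sure $\Gamma$-convergence for interactions of infinite range under a first moment bound on the tails of the potentials, with no regularity or convexity assumption. The only further requirement is thermodynamic stability, which is also necessary. The result covers the untruncated Lennard-Jones interaction with unbounded random coefficients.

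For independent media with uniform algebraic decay of any summable order $\beta>1$, we obtain the optimal rate of convergence of the minimal energy. For $\beta>3/2$ the rate is $n^{-1/2}$ and we identify the limit law. It is Gaussian where the homogenized energy density is differentiable, and the maximum of two jointly Gaussian variables in general.
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the continuum limit of a long chain of particles whose interaction potentials vary at random along the chain, as they do in a wire with impurities. The reference result is due to Lauerbach, Neukamm, Sch\"affner and Schl\"omerkemper \cite[Theorem~3.1]{LNSS}. It states that the energy $\Gamma$-converges almost surely to a deterministic convex integral functional, provided that each particle interacts with only finitely many neighbours. In addition, each potential has to be H\"older continuous, to have a unique minimizer, to be strictly convex to the left of it, and to obey deterministic two-sided bounds in terms of one convex function. No rate of convergence is given there. We remove these restrictions, and for independent media we determine the rate and the fluctuations.

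To describe the results, consider the example of $n+1$ atoms with reference spacing $\lambda_n=\frac1n$ and deformed positions $u^0<\dots<u^n$, all pairs of which interact through Lennard-Jones potentials:
\begin{equation}\label{eq:LJ}
E_n(u)=\lambda_n\sum_{0\le i<k\le n}V_{ik}\Big(\frac{u^k-u^i}{\lambda_n}\Big),\qquad V_{ik}(r)=\frac{A_{ik}}{r^{12}}-\frac{B_{ik}}{r^6}.
\end{equation}
The positive coefficients are stationary and ergodic. The depth of the well of $V_{ik}$ does not decay with $k-i$. Atoms with distant labels therefore interact strongly when the chain between them is compressed, and \eqref{eq:LJ} is not a uniformly small perturbation of its finite range truncations.

Suppose that $A_{ik}$, $B_{ik}^4$ and $A_{i,i+1}^{-4}$ have bounded expectations, and prescribe the length $\ell>0$ of the chain. Theorem~\ref{thm:main} shows that \eqref{eq:LJ} $\Gamma$-converges almost surely to
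\[
\int_0^1\Jh(u')\,\mathrm dx,\qquad \Jh(z)=\sup_{p\ge0}\big(g(p)-pz\big),
\]
where $g(p)$ is the ground state enthalpy per particle under the pressure $p$. If the coefficients are determined by independent atom types and are bounded from above and away from zero, Theorem~\ref{thm:rate} adds that
\[
\sqrt n\,\big(\inf E_n-\Jh(\ell)\big)\longrightarrow\max\{Z_-,Z_+\}\quad\text{in law},
\]
where $(Z_-,Z_+)$ is a centred Gaussian vector, and $Z_-=Z_+$ if $\Jh$ is differentiable at $\ell$. Both theorems hold for much larger classes of potentials. Proposition~\ref{prop:sharp} shows by examples that the rates are optimal and that several restrictions in the two theorems cannot be dropped.\\

The paper is organized as follows. Section~\ref{sec:model} introduces the model and Section~\ref{sec:main} the results. Section~\ref{sec:cell} collects the facts on the cell formula that we need, and Section~\ref{sec:proofs} contains the proofs.

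Our cell problem prescribes the pressure instead of the length. Parts of the chain can then be joined across cracks of small cost, and no regularization of the potentials is needed. The lower bound is more delicate, since the chain cannot be cut inside a strongly compressed region. A covering argument shows that such regions have small total length in the deformed configuration. They can thus be kept in one piece and assigned the largest pressure in use. The quantitative results rest on an estimate of the gap between the problems with prescribed length and with prescribed pressure, which we obtain by splicing two almost minimizers.\\

We turn to the related literature. Continuum limits of chains with convex-concave potentials were derived in \cite{BDG}, and for homogeneous Lennard-Jones chains of finite range in \cite{SS}. Deterministic systems with long-range interactions are treated under structure and decay hypotheses in \cite{BG,BBC}. Ground states of the homogeneous chain of infinite range are described in \cite{GR,JKST}, in the latter work at constant pressure. For random discrete systems with other growth conditions see \cite{ILM,ACG,NSS}. The work \cite{LNSS} was continued in the thesis \cite{L} and in the articles \cite{LS,LNSS2}, which study fracture thresholds for nearest neighbour interactions. To our knowledge, neither a $\Gamma$-limit for random Lennard-Jones chains of infinite range nor a convergence rate for the minimal energy in the setting of \cite{LNSS} was known.

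Several of our tools are classical. Stability, temperedness, the separation of subsystems by empty corridors and the constant pressure ensemble come from the theory of the thermodynamic limit \cite{Fisher,Ruelle}. Dual subadditive quantities are used for quantitative convex homogenization in \cite{AS}. Our duality estimate is in the spirit of the bounds for separable nonconvex problems in \cite{AE}. Extrema of Gaussian processes are known to arise as limit laws of optimal values in stochastic programming \cite{Shapiro}.

\section{Discrete model -- random interactions of infinite range}\label{sec:model}

Let $\lambda_n=\frac1n$, and let $\mathcal A_n$ be the set of continuous functions on $[0,1]$ that are affine between consecutive points of $\lambda_n\Z$. For $u\in\mathcal A_n$ we write $u^i=u(i\lambda_n)$.

\subsection{Random potentials}

Let $(\Omega,\mathcal F,\PP)$ be a complete probability space with a measure preserving ergodic group action $(\tau_i)_{i\in\Z}$. The atoms $i$ and $i+j$ interact through $J_j(\tau_i\omega,\cdot)$. We call such a pair a \emph{bond of range $j$}, and the argument of its potential the \emph{strain}.

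\begin{assumption}\label{ass:main}
The functions $J_j:\Omega\times\R\to(-\infty,+\infty]$, $j\in\N$, are jointly measurable and have the following properties.
\begin{itemize}
\item[(J1)] (Ordering) $J_1(\omega,z)=+\infty$ for $z<0$.
\item[(J2)] (Temperedness) For every $\eta>0$ there are nonnegative random variables $R,w_1,w_2,\dots$ with $\E[R]+\sum_j\E[w_j]<\infty$ such that almost surely, for all $j$,
\begin{align*}
J_j(\omega,z)&\ge-w_j(\omega)&&\text{if }z\ge\eta,\\
J_j(\omega,z)&\le w_j(\omega)&&\text{if }jz\ge j\eta+R(\omega)+R(\tau_j\omega).
\end{align*}
\end{itemize}
\end{assumption}

Interactions of finite range $K$ correspond to $J_j=0$ for $j>K$. The variable $R$ plays the role of an atomic radius and allows for unbounded random hard cores. The potentials may have many wells and need not be semicontinuous.

\subsection{Energy and stability}

As in \cite{LNSS}, but without a cut-off, we set for $\ell>0$ and $u\in L^1(0,1)$
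\[
E_n^\ell(\omega,u):=\lambda_n\sum_{j=1}^n\sum_{i=0}^{n-j}J_j\Big(\tau_i\omega,\frac{u^{i+j}-u^i}{j\lambda_n}\Big)\qquad\text{if }u\in\mathcal A_n,\ u(0)=0,\ u(1)=\ell,
\]
and $E_n^\ell(\omega,u):=+\infty$ otherwise.

A \emph{block} is a finite nonempty interval $I\subset\Z$, and $|I|$ is its cardinality. We use the usual interval notation for blocks. A \emph{configuration} on $I$ is a nondecreasing map $y:I\to\R$. Its \emph{gap} $c$ lies between the atoms $c$ and $c+1$ and has width $y^{c+1}-y^c$. The energy and the length of $y$ are
\[
H_I(\omega,y):=\sum_{\substack{i,k\in I\\ i<k}}J_{k-i}\Big(\tau_i\omega,\frac{y^k-y^i}{k-i}\Big),\qquad L_I(y):=y^{\max I}-y^{\min I}.
\]
Thus $nE_n^\ell(\omega,u)=H_{[0,n]}(\omega,y)$ for $y^i=nu^i$, if $u\in\mathcal A_n$ is nondecreasing and has the prescribed boundary values. The ground state enthalpy at pressure $p\ge0$ is
\begin{equation}\label{eq:G}
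G_I(\omega,p):=\inf_y\big(H_I(\omega,y)+pL_I(y)\big).
\end{equation}
It is concave and nondecreasing in $p$, and it vanishes if $|I|=1$. Infima such as \eqref{eq:G} are measurable by the measurable projection theorem. We often omit $\omega$. By Proposition~\ref{prop:cell} below, the limit
\begin{equation}\label{eq:g}
g(p):=\lim_{N\to\infty}\frac1N\E\big[G_{[0,N)}(p)\big]\in[-\infty,+\infty)
\end{equation}
exists under Assumption~\ref{ass:main}.

\begin{definition}
The chain is \emph{stable} if $g(0)>-\infty$, that is, if the expected ground state energy of $N$ atoms is at least $-CN$ for some constant $C$. In this case we set
\begin{equation}\label{eq:Jhom}
\Jh(z):=\sup_{p\ge0}\big(g(p)-pz\big),\qquad z_*:=\lim_{p\to\infty}\frac{g(p)}p\in[0,\infty).
\end{equation}
\end{definition}

The number $z_*$ is the length per particle of the fully compressed chain.

\subsection{Independent media}

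The next assumption is used only for the quantitative results. We call a configuration \emph{$\rho$-separated} if all its gaps have width at least $\rho$.

\begin{assumption}\label{ass:quant}
In addition to Assumption~\ref{ass:main}, the following holds.
\begin{itemize}
\item[(J3)] (Independence) $\Omega$ is a space of sequences $(\omega_i)_{i\in\Z}$ with a completed product measure, $\tau$ is the shift, and $J_j(\omega,\cdot)$ depends only on $\omega_0,\dots,\omega_j$.
\item[(J4)] (Decay of order $\beta>1$) For every $P>0$ there are constants $\rho,C_0\ge0$ such that almost surely, for all $j$,
\[
J_j(\omega,z)\ge-C_0j^{-\beta}\quad\text{if }z\ge\rho,\qquad J_j(\omega,z)\le C_0j^{-\beta}\quad\text{if }z\ge\rho+C_0/j,
\]
and for all $I$ and $p\in[0,P]$ the infimum in \eqref{eq:G} may be restricted to $\rho$-separated configurations.
\end{itemize}
\end{assumption}

The last condition is void if $\rho=0$. Proposition~\ref{prop:classes} verifies (J4) for the potentials of \cite{LNSS} and for \eqref{eq:LJ} with bounded coefficients. Note that (J4) implies stability.

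\section{Continuum limit -- the main results}\label{sec:main}

Following \cite{BDG,LNSS}, we write $BV^\ell(0,1)$ for $BV(0,1)$ with the convention $u(0-)=0$, $u(1+)=\ell$. The singular part $D^su$ is then a measure on $[0,1]$ that includes the jumps at the end points, and $u'$ is the density of the absolutely continuous part.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:main} be satisfied.
\begin{itemize}
\item[(i)] If the chain is stable, there is a set $\Omega'$ of probability one such that, for all $\omega\in\Omega'$ and all $\ell>0$ with $\ell\ne z_*$, the functionals $E_n^\ell(\omega,\cdot)$ $\Gamma$-converge in $L^1(0,1)$ to
\[
\Eh^\ell(u):=\begin{cases}\displaystyle\int_0^1\Jh(u')\,\mathrm dx&\text{if }u\in BV^\ell(0,1),\ D^su\ge0,\\ +\infty&\text{otherwise,}\end{cases}
\]
and
\[
\lim_{n\to\infty}\inf E_n^\ell(\omega,\cdot)=\min\Eh^\ell=\Jh(\ell).
\]
The same holds for $\ell=z_*>0$ if $\Jh(z_*)=+\infty$.
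\item[(ii)] If the chain is not stable, there is $\ell_0<\infty$ such that almost surely $\inf E_n^\ell\to-\infty$ for all $\ell\ge\ell_0$.
\end{itemize}
\end{theorem}

For $n\ge2$ we define the rate
\[
r_n:=\begin{cases}n^{-1/2}&\text{if }\beta>3/2,\\ n^{-1/2}\log n&\text{if }\beta=3/2,\\ n^{1-\beta}&\text{if }1<\beta<3/2.\end{cases}
\]

\begin{theorem}\label{thm:rate}
Let Assumption~\ref{ass:quant} be satisfied and let $\ell>z_*$.
\begin{itemize}
\item[(i)] There is a constant $C$ such that for all $n\ge2$ and $1\le t\le(Cr_n)^{-1}$,
\[
\PP\big(|\inf E_n^\ell-\Jh(\ell)|>Ctr_n\big)\le5e^{-t^2}.
\]
\item[(ii)] Let $\beta>3/2$ and write $-\partial\Jh(\ell)=[p_-,p_+]$. Then
\[
\sqrt n\,\big(\inf E_n^\ell-\Jh(\ell)\big)\longrightarrow\max\{Z_-,Z_+\}\quad\text{in law},
\]
where $(Z_-,Z_+)$ is the centred, possibly degenerate Gaussian vector with covariance matrix $\lim_n\frac1n\operatorname{Cov}\big(G_{[0,n]}(p_-),G_{[0,n]}(p_+)\big)$. In particular, the limit is Gaussian if $\Jh$ is differentiable at $\ell$.
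\end{itemize}
\end{theorem}

The theorems are proved in Sections~\ref{sec:pfmain} and~\ref{sec:pfrate}. They apply to the following classes.

\begin{proposition}\label{prop:classes}
\begin{itemize}
\item[(i)] Potentials that satisfy \cite[Assumption~2.1]{LNSS} satisfy Assumption~\ref{ass:main}, and they satisfy (J4) for every $\beta$. The chain is stable, $z_*=0$, and $\Jh$ is the energy density of \cite[Theorem~3.1]{LNSS}.
\item[(ii)] Let $\gamma>\beta>1$ and $\kappa:=2\gamma/(\gamma-\beta)$. Let $A_j,B_j\ge0$ be random variables, let
\[
J_j(\omega,z)=A_j(\omega)(jz)^{-\gamma}-B_j(\omega)(jz)^{-\beta}\quad\text{for }z>0,
\]
and let $J_j=+\infty$ for $z\le0$. If $\sup_j\E[A_j+B_j^\kappa]+\E[A_1^{-\kappa}]<\infty$, then Assumption~\ref{ass:main} holds, the chain is stable, and $z_*=0$. If $A_j$, $B_j$ and $A_1^{-1}$ are uniformly bounded, then (J4) holds with this $\beta$.
\end{itemize}
\end{proposition}

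\begin{remark}\label{rem:NN}
For $K=1$ the problem \eqref{eq:G} decouples, so that $g(p)=\E[\inf_z(J_1(z)+pz)]$. For classical Lennard-Jones potentials with well depth $\varepsilon$ and well position $\delta$, Theorem~\ref{thm:main}~(i) applies as soon as $\varepsilon$ and $\delta$ are integrable: take $w_1=\varepsilon$ and $R=\delta$.
\end{remark}

We do not claim that (J2) is necessary for $\Gamma$-convergence, and we obtain rates only for independent media. The following examples show, however, that the most natural strengthenings of the two theorems are false.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(i)] Under Assumption~\ref{ass:quant}, the $\Gamma$-limit for $\ell=z_*$ may fail to exist.
\item[(ii)] If (J2) is required only for large $\eta$, the $\Gamma$-limit may fail to exist, even for a deterministic stable chain with $0\le J_j\le1$ on $[0,\infty)$.
\item[(iii)] For every $\beta>1$ there are a chain satisfying Assumption~\ref{ass:quant} with $z_*=0$ and a constant $c>0$ such that $\PP(|\inf E_n^\ell-\Jh(\ell)|\ge cr_n)\ge c$ for all $\ell>0$ and $n\ge2$. Thus $r_n$ is optimal, and so is the threshold $3/2$ in Theorem~\ref{thm:rate}~(ii).
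\item[(iv)] Without the last condition in (J4), the minima of a stable chain may converge arbitrarily slowly.
\item[(v)] The limit law in Theorem~\ref{thm:rate}~(ii) may be non-Gaussian, even for $K=1$ and potentials as in \cite{LNSS}.
\end{itemize}
\end{proposition}

\section{The cell formula at constant pressure}\label{sec:cell}

Assumption~\ref{ass:main} is in force throughout. For a given $\eta>0$, with $R$ and $w_j$ from (J2), we set
\[
\pi_I:=\eta|I|+\max_{i\in I}R(\tau_i\omega),\qquad W_I:=\sum_{i\in I}\ \sum_{j\ge1:\ i+j\notin I}w_j(\tau_i\omega).
\]
Let $y$ be a configuration on $I$. We call its gap $c$ \emph{open} if all bonds across it have strain at least $\eta$, that is,
\[
y^k-y^i\ge\eta(k-i)\quad\text{for all }i,k\in I\text{ with }i\le c<k.
\]
Cutting $I$ at all open gaps yields blocks that we call \emph{clusters}.

\begin{lemma}[Gluing and cutting]\label{lem:glue}
Almost surely, the following holds for every configuration $y$ on a block $I$ and every partition of $I$ into consecutive blocks $I_1,\dots,I_M$.
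\begin{itemize}
\item[(i)] If for each $m<M$ the gap between $I_m$ and $I_{m+1}$ has width at least $\pi_{I_m}+\pi_{I_{m+1}}$, then $H_I(y)\le\sum_m(H_{I_m}(y)+W_{I_m})$.
\item[(ii)] If all these gaps are open, then $H_I(y)\ge\sum_m(H_{I_m}(y)-W_{I_m})$.
\item[(iii)] The lengths of the clusters of $y$ add up to at most $2\eta|I|$.
\end{itemize}
Moreover, almost surely and in $L^1(\Omega)$,
\begin{equation}\label{eq:sublinear}
\frac1n\Big(\max_{I\subset[0,n]}W_I+\max_{0\le i\le n}R(\tau_i\omega)\Big)\to0.
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:cell}
For every $p\ge0$ the limit \eqref{eq:g} exists, and $\frac1NG_{[0,N)}(p)\to g(p)$ almost surely. If the chain is stable, then $g$ is finite, continuous, concave and nondecreasing on $[0,\infty)$, and almost surely
\begin{equation}\label{eq:uniform}
\frac1n\max_{I\subset[0,n]}\big|G_I(p)-|I|\,g(p)\big|\to0\qquad\text{for all }p\ge0.
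\end{equation}
\end{proposition}

For a stable chain, elementary convex analysis now shows that $\Jh$ is convex, lower semicontinuous, nonincreasing and bounded below by $g(0)$. It equals $+\infty$ on $(-\infty,z_*)$ and is finite and continuous on $(z_*,\infty)$. For $z>z_*$ the maximizers in \eqref{eq:Jhom} form the nonempty compact interval $-\partial\Jh(z)$. We call $q>0$ \emph{regular} if $g$ is differentiable at $q$, and we then put $e(q):=g(q)-qg'(q)$.

\begin{lemma}\label{lem:mix}
Let the chain be stable, and let $z>z_*$ and $\epsilon>0$. There are regular pressures $q,\tilde q$ and $\theta\in[0,1]$ with
\[
\theta g'(q)+(1-\theta)g'(\tilde q)<z,\qquad\theta e(q)+(1-\theta)e(\tilde q)\le\Jh(z)+\epsilon.
\]
\end{lemma}

The last two statements concern independent media. Condition (J4) remains true if $\beta$ is decreased, and Theorem~\ref{thm:rate} is the same for all $\beta>3/2$. We may and do therefore assume $\beta<2$. We write
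\[
\xi_n(p):=n^{-1/2}\big(G_{[0,n]}(p)-ng(p)\big).
\]

\begin{proposition}\label{prop:fluct}
Let Assumption~\ref{ass:quant} be satisfied and let $P>0$.
\begin{itemize}
\item[(i)] There is a constant $C$ such that for $n\ge2$, $p\in[0,P]$ and $t\ge1$,
\[
|\E[\xi_n(p)]|\le Cn^{3/2-\beta},\qquad\PP\big(|\xi_n(p)|>Ct\sqrt n\,r_n\big)\le e^{-t^2}.
\]
\item[(ii)] Let $\beta>3/2$ and $p,q\in[0,P]$. Then $(\xi_n(p),\xi_n(q))$ converges in law to a centred Gaussian vector, and the covariance matrices converge to that of the limit. If $p_n\to p$ in $[0,P]$, then $\xi_n(p_n)-\xi_n(p)\to0$ in $L^2(\Omega)$.
\end{itemize}
\end{proposition}

\begin{proposition}[Duality gap]\label{prop:gap}
Let Assumption~\ref{ass:quant} be satisfied, let $P\ge1$, and let $\rho,C_0$ be as in (J4). There is a constant $C$ such that almost surely, whenever
\begin{equation}\label{eq:slater}
G_{[0,n]}(P)-G_{[0,n]}(P-1)<n\ell-\rho-C_0-1,
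\end{equation}
we have
\[
0\le\inf E_n^\ell-\max_{0\le p\le P}\Big(\frac1nG_{[0,n]}(p)-p\ell\Big)\le Cn^{1-\beta}.
\]
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

In Steps 1--4 the chain is stable. Let $\Omega'$ be a set of probability one on which \eqref{eq:uniform} holds and on which Lemma~\ref{lem:glue} holds for all $\eta\in\{1,\frac12,\frac13,\dots\}$. Fix $\omega\in\Omega'$.

\step1 Compactness.

If $E_n^\ell(u_n)<\infty$, then by (J1) the function $u_n$ is nondecreasing with values in $[0,\ell]$. By Helly's theorem, such sequences are precompact in $L^1(0,1)$. Any limit $u$ is nondecreasing with values in $[0,\ell]$, so that $u\in BV^\ell(0,1)$ and $D^su\ge0$. Conversely, every $u$ with $\Eh^\ell(u)<\infty$ is of this form, because $\Jh=+\infty$ on $(-\infty,0)$. We always use a nondecreasing representative with $u(0)=0$ and $u(1)=\ell$.

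\step2 Liminf inequality, for every $\ell>0$.

Let $u_n\to u$ in $L^1(0,1)$. Passing to a subsequence, we may assume that $E_n^\ell(u_n)<\infty$ and that these energies converge to their lower limit. By monotonicity, $u_n\to u$ at every continuity point of $u$ in $(0,1)$.

Choose $0=t_0<\dots<t_M=1$ such that $u$ is continuous at $t_1,\dots,t_{M-1}$. Choose pressures $p_1,\dots,p_M\ge0$, put $P:=\max_mp_m$, and fix $\eta$. Split $[0,n]$ into the blocks $\Lambda_m:=\{i:t_{m-1}\le i/n<t_m\}$, where the atom $n$ is added to $\Lambda_M$.

Consider the clusters of $y^i:=nu_n^i$. Call a cluster \emph{mixed} if it meets more than one $\Lambda_m$. There are fewer than $M$ mixed clusters. Removing them from $\Lambda_m$ leaves an interval $I_m$, and we omit $I_m$ if it is empty. The mixed clusters $Q$ and the $I_m$ partition $[0,n]$ into fewer than $2M$ blocks, which are separated by open gaps. Lemma~\ref{lem:glue}~(ii), \eqref{eq:sublinear} and \eqref{eq:uniform} give
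\begin{align*}
nE_n^\ell(u_n)&\ge\sum_mH_{I_m}(y)+\sum_{Q\text{ mixed}}H_Q(y)-o(n)\\
&\ge\sum_m\big(|I_m|g(p_m)-p_mL_{I_m}(y)\big)+\sum_{Q\text{ mixed}}\big(|Q|g(P)-PL_Q(y)\big)-o(n).
\end{align*}
We have $g(P)\ge g(p_m)$ and $L_{I_m}(y)\le n(u_n(t_m)-u_n(t_{m-1}))$. Moreover, $\sum_QL_Q(y)\le2\eta(n+1)$ by Lemma~\ref{lem:glue}~(iii). Hence
\[
\liminf_{n\to\infty}E_n^\ell(u_n)\ge\sum_m\Big((t_m-t_{m-1})g(p_m)-p_m\big(u(t_m)-u(t_{m-1})\big)\Big)-2\eta P.
\]
We let $\eta\to0$ and then optimize over the $p_m$. This yields
\[
\liminf_{n\to\infty}E_n^\ell(u_n)\ge\sum_m(t_m-t_{m-1})\,\Jh\Big(\frac{u(t_m)-u(t_{m-1})}{t_m-t_{m-1}}\Big).
\]
As the mesh size tends to zero, the difference quotients, viewed as step functions, converge to $u'$ almost everywhere. Since $\Jh$ is lower semicontinuous and bounded below, Fatou's lemma gives $\liminf_nE_n^\ell(u_n)\ge\Eh^\ell(u)$.

\step3 Limsup inequality.

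Let $\Eh^\ell(u)<\infty$. Since $\int_0^1u'\,\mathrm dx\le\ell$ and $\Jh$ is convex and nonincreasing,
\begin{equation}\label{eq:jensen}
\Eh^\ell(u)\ge\Jh(\ell).
\end{equation}
Among the cases in the theorem, only $\ell>z_*$ therefore remains. The functions $u_\theta(x):=(1-\theta)u(x)+\theta\ell x$ converge to $u$ as $\theta\downarrow0$ and satisfy $\Eh^\ell(u_\theta)\le(1-\theta)\Eh^\ell(u)+\theta\Jh(\ell)$. As the $\Gamma$-limsup is lower semicontinuous, we may replace $u$ by $u_\theta$. So we assume $u'>z_*$ almost everywhere.

Fix $M\in\N$ and set $t_m:=m/M$ and $z_m:=M(u(t_m)-u(t_{m-1}))$. The number $z_m$ is at least the mean of $u'$ over $(t_{m-1},t_m)$. Thus $z_m>z_*$, and Jensen's inequality gives $\frac1M\sum_m\Jh(z_m)\le\Eh^\ell(u)$.

Apply Lemma~\ref{lem:mix} to $z_m$ with $\epsilon=1/M$, and split $[t_{m-1},t_m)$ in the corresponding proportion, dropping empty pieces. We obtain a partition of $[0,1)$ into consecutive intervals $\Delta_1,\dots,\Delta_S$ and regular pressures $q_s$ with
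\begin{equation}\label{eq:mixsum}
\sum_s|\Delta_s|\,e(q_s)\le\Eh^\ell(u)+\frac1M.
\end{equation}
The first inequality of Lemma~\ref{lem:mix} allows us to choose disjoint compact intervals $U_1,\dots,U_S$, in increasing order, such that
\[
|U_s|>|\Delta_s|\,g'(q_s),\qquad U_s\subset\big(u(t_{m-1}),u(t_m)\big)\quad\text{if }\Delta_s\subset[t_{m-1},t_m).
\]

Let $I_s:=\{0<i<n:i/n\in\Delta_s\}$, and let $y_s$ be a configuration on $I_s$ with $H_{I_s}(y_s)+q_sL_{I_s}(y_s)\le G_{I_s}(q_s)+1$. Testing \eqref{eq:G} at the pressures $q_s\pm h$, $0<h<q_s$, with $y_s$ gives
\[
\frac{G_{I_s}(q_s+h)-G_{I_s}(q_s)-1}h\le L_{I_s}(y_s)\le\frac{G_{I_s}(q_s)-G_{I_s}(q_s-h)+1}h.
\]
We divide by $n$, use \eqref{eq:uniform} and let $h\to0$. It follows that
\[
\tfrac1nL_{I_s}(y_s)\to|\Delta_s|\,g'(q_s),\qquad\tfrac1nH_{I_s}(y_s)\to|\Delta_s|\,e(q_s).
\]
For large $n$ we can thus translate $y_s$ into $nU_s$. Together with $y^0:=0$ and $y^n:=n\ell$ this defines a configuration $y$ on $[0,n]$. Let $u_n\in\mathcal A_n$ be given by $u_n^i=y^i/n$.

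The sets $\{0\},U_1,\dots,U_S,\{\ell\}$ have mutual distances at least $\sigma$ for some $\sigma>0$. Choose $\eta\le\sigma/3$. By \eqref{eq:sublinear}, Lemma~\ref{lem:glue}~(i) applies for large $n$ to the partition $\{0\},I_1,\dots,I_S,\{n\}$, and its error terms are $o(n)$. With \eqref{eq:mixsum} we get
\[
\limsup_{n\to\infty}E_n^\ell(u_n)\le\Eh^\ell(u)+\frac1M.
\]
On $[t_{m-1},t_m]$, except within $1/n$ of the end points, both $u_n$ and $u$ take values in $[u(t_{m-1}),u(t_m)]$. Hence $\limsup_n\|u_n-u\|_{L^1}\le\ell/M$. A diagonal argument in $M$ yields a recovery sequence.

\step4 Convergence of the minima.

By \eqref{eq:jensen}, the function $u(x)=\ell x$ minimizes $\Eh^\ell$, with value $\Jh(\ell)$. The convergence of the infima follows from Steps 1--3.

\step5 The unstable case.

Take $\eta=1$ and $w:=\sum_jw_j$. Let $y$ be any configuration on $[1,n)$. Cut it into its clusters, add the blocks $\{0\}$ and $\{n\}$, and join all these blocks by gaps of the widths required in Lemma~\ref{lem:glue}~(i). By part (iii) of that lemma, the resulting length is at most $2n+2\sum_{i=0}^n(1+R(\tau_i\omega))$. If $\ell\ge\ell_0:=5+2\E[R]$, this is less than $n\ell$ for large $n$, and we widen the last gap to reach the length $n\ell$. Parts (i) and (ii) of the lemma and the infimum over $y$ give
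\[
n\inf E_n^\ell\le G_{[1,n)}(0)+2\sum_{i=0}^nw(\tau_i\omega).
\]
After division by $n$, the right-hand side tends to $-\infty$ almost surely, by Proposition~\ref{prop:cell} and Birkhoff's theorem.\qed

\subsection{The cell formula, proofs of Lemma~\ref{lem:glue}, Proposition~\ref{prop:cell} and Lemma~\ref{lem:mix}}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $i\in I_m$ and $k\in I_{m'}$ with $m<m'$. In case (i),
\[
y^k-y^i\ge\sum_{s=m}^{m'}\pi_{I_s}\ge\eta(k-i)+R(\tau_i\omega)+R(\tau_k\omega),
\]
so this bond contributes at most $w_{k-i}(\tau_i\omega)$. In case (ii) it crosses an open gap, so it contributes at least $-w_{k-i}(\tau_i\omega)$. Summation gives (i) and (ii).

Every gap that is not open belongs to an interval $[i,k)$ with $y^k-y^i<\eta(k-i)$. Take a minimal family of such intervals that covers all these gaps. No gap is covered three times, since among three intervals with a common point one is contained in the union of the other two. The gaps that are not open thus have total width at most $\sum\eta(k-i)\le2\eta|I|$. This is (iii).

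For $0\le f\in L^1(\Omega)$ we have
\begin{equation}\label{eq:max}
\frac1n\max_{0\le i\le n}f(\tau_i\omega)\to0\quad\text{almost surely and in }L^1(\Omega).
\end{equation}
Indeed, the maximum is at most $T+\sum_{i=0}^n(f1_{\{f>T\}})(\tau_i\omega)$, and we can use Birkhoff's theorem and let $T\to\infty$. Finally, for $I\subset[0,n]$ and $N\in\N$,
\[
W_I\le N\max_{0\le i\le n}\sum_{j\le N}w_j(\tau_i\omega)+\sum_{i=0}^n\sum_{j>N}w_j(\tau_i\omega).
\]
We divide by $n$ and let $n\to\infty$ and then $N\to\infty$ to obtain \eqref{eq:sublinear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
\step1 Existence of the limit.

Fix $p\ge0$ and $\eta>0$, and put $D_I:=2p\pi_I+W_I$. Define
\[
S_I:=\min\sum_m\big(G_{I_m}(p)+D_{I_m}\big),
\]
where the minimum is over all partitions of $I$ into blocks. Joining almost minimizers by Lemma~\ref{lem:glue}~(i) gives the first of the inequalities
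\begin{equation}\label{eq:sandwich}
G_I(p)\le S_I\le G_I(p)+D_I,
\end{equation}
and the trivial partition gives the second. The process $S$ is stationary and subadditive by construction, and $S_{\{0\}}=D_{\{0\}}$ is integrable. By Theorem~\ref{thm:kingman}, both $\frac1NS_{[0,N)}$, almost surely, and its expectation converge to
\[
s_\eta(p):=\inf_N\frac1N\E[S_{[0,N)}]\in[-\infty,\infty).
\]
By \eqref{eq:sublinear}, $\frac1ND_{[0,N)}\to2p\eta$ almost surely and in mean. Hence all limit points of $\frac1NG_{[0,N)}(p)$ and of its expectation lie in $[s_\eta(p)-2p\eta,s_\eta(p)]$. Letting $\eta\to0$ along a sequence shows that both converge to the same constant $g(p)$, and that
\begin{equation}\label{eq:gs}
s_\eta(p)-2p\eta\le g(p)\le s_\eta(p).
\end{equation}

\step2 Properties of $g$.

From now on the chain is stable. Then $g$ is concave, nondecreasing and finite, hence continuous on $(0,\infty)$. By \eqref{eq:sandwich} and \eqref{eq:gs}, $g(p)\le\frac1N\E[G_{[0,N)}(p)+D_{[0,N)}]$ for all $N$. As $p\downarrow0$, we have $G_{[0,N)}(p)\downarrow G_{[0,N)}(0)$, because the two infima can be interchanged. Monotone convergence gives $g(0+)\le\frac1N\E[G_{[0,N)}(0)+W_{[0,N)}]$. Letting $N\to\infty$, we find $g(0+)=g(0)$.

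\step3 Uniformity.

Now $s:=s_\eta(p)$ is finite and $S_I$ is integrable. Let $I=[a,c)\subset[0,n]$ and $S_\emptyset:=0$. All terms $o(n)$ below are uniform in $I$. Subadditivity gives
\[
S_I\ge S_{[0,c)}-S_{[0,a)}\ge|I|s-o(n).
\]
For the converse, fix $N$. For each residue class modulo $N$, partition $I$ into the blocks $[i,i+N)\subset I$ with $i$ in this class and fewer than $2N$ single atoms. Averaging over the classes, and using Birkhoff's theorem and \eqref{eq:max}, we get
\[
S_I\le\frac1N\sum_{i:\,[i,i+N)\subset I}S_{[i,i+N)}+2N\max_{0\le i\le n}D_{\{i\}}\le\frac{|I|}N\E[S_{[0,N)}]+o(n).
\]
Since $N$ is arbitrary, $\max_I\big|S_I-|I|s\big|=o(n)$. By \eqref{eq:sublinear}, \eqref{eq:sandwich} and \eqref{eq:gs}, the upper limit of the expression in \eqref{eq:uniform} is at most $4p\eta$. So \eqref{eq:uniform} holds almost surely for all rational $p$. It extends to all $p\ge0$ because $G_I$ is monotone and $g$ is continuous.
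\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Choose $z'\in(z_*,z)$ with $\Jh(z')<\Jh(z)+\epsilon$, and let $p$ maximize $g(p)-pz'$. Regular pressures are dense. If $p=0$, then every regular $q$ satisfies $0\le g'(q)\le z'$, and $e(q)\le g(q)\to g(0)=\Jh(z')$ as $q\to0$. So we can take $\tilde q=q$ small.

If $p>0$, take regular pressures $q<p<\tilde q$. Then $g'(q)\ge z'\ge g'(\tilde q)$, and we choose $\theta$ with $\theta g'(q)+(1-\theta)g'(\tilde q)=z'$. As $g'$ is bounded near $p$, the combination $\theta e(q)+(1-\theta)e(\tilde q)$ tends to $g(p)-pz'=\Jh(z')$ when $q,\tilde q\to p$.
\end{proof}

\subsection{Independent media, proofs of Propositions~\ref{prop:fluct} and~\ref{prop:gap}}

We fix $P$ and consider $p\in[0,P]$. Constants $C$ depend only on $P,\rho,C_0,\beta$. Recall that $1<\beta<2$.

Let $I$ and $I'$ be consecutive blocks with $|I|\le N$. At most $\min\{j,N\}$ bonds of range $j$ connect them, and $\sum_j\min\{j,N\}j^{-\beta}\le CN^{2-\beta}$. For a $\rho$-separated configuration $y$ on $I\cup I'$, condition (J4) therefore gives
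\begin{equation}\label{eq:cut}
H_{I\cup I'}(y)\ge H_I(y)+H_{I'}(y)-CN^{2-\beta}.
\end{equation}
If the gap between $I$ and $I'$ has width at least $\rho+C_0$, it also gives
\begin{equation}\label{eq:join}
H_{I\cup I'}(y)\le H_I(y)+H_{I'}(y)+CN^{2-\beta}.
\end{equation}
Since \eqref{eq:G} may be restricted to $\rho$-separated configurations, we conclude that
\begin{equation}\label{eq:additive}
|G_{I\cup I'}(p)-G_I(p)-G_{I'}(p)|\le CN^{2-\beta}.
\end{equation}
In particular, $|G_I(p)|\le C|I|$. The function $G_I$ is continuous on $[0,P]$: it is finite, concave and nondecreasing on $[0,\infty)$, and it is upper semicontinuous as an infimum of affine functions.

\begin{proof}[Proof of Proposition~\ref{prop:fluct}]
\step1 The mean.

Let $a_N:=\frac1N\E[G_{[0,N)}(p)]$. By \eqref{eq:additive}, $|a_{2N}-a_N|\le CN^{1-\beta}$. Summing over $N,2N,4N,\dots$ gives $|a_N-g(p)|\le CN^{1-\beta}$, and hence the bound on $\E[\xi_n(p)]$.

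\step2 Dyadic decomposition.

Let $\mathcal D_k$ consist of the nonempty sets $[m2^k,(m+1)2^k)\cap[0,n]$, and let $k_n$ be minimal with $2^{k_n}\ge n+1$. Put
\[
Y_k(p):=n^{-1/2}\sum_{I\in\mathcal D_k}\big(G_I(p)-\E[G_I(p)]\big).
\]
Then $Y_0=0$ and $Y_{k_n}=\xi_n-\E[\xi_n]$. By (J3), $G_I$ depends only on $(\omega_i)_{i\in I}$. For $1\le k\le k_n$, the variable $\sqrt n\,(Y_k-Y_{k-1})$ is thus a sum of at most $Cn2^{-k}$ independent centred terms, one for each $I\in\mathcal D_k$. By \eqref{eq:additive}, each term is bounded by $C2^{k(2-\beta)}$. Theorem~\ref{thm:hoeffding} gives
\begin{equation}\label{eq:level}
\|Y_k(p)-Y_{k-1}(p)\|_{L^\nu(\Omega)}\le C\sqrt\nu\,2^{k(3/2-\beta)}\qquad\text{for }\nu\ge1.
\end{equation}
Summing over $k$ and using Step~1, we get $\|\xi_n(p)\|_{L^\nu}\le C\sqrt\nu\sqrt n\,r_n$. Markov's inequality with $\nu=t^2$ proves (i).

\step3 Gaussian limit.

Let $\beta>3/2$. By \eqref{eq:level} and Step~1,
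\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\sup_{p\in[0,P]}\|\xi_n(p)-Y_k(p)\|_{L^2}\le C2^{k(3/2-\beta)},
\end{equation}
and the right-hand side vanishes as $k\to\infty$. For fixed $k$, the sum defining $Y_k$ consists of bounded i.i.d.\ terms and at most one further bounded term. Hence $(Y_k(p),Y_k(q))$ converges in law to a centred Gaussian vector, and its covariance matrix converges to the covariance $\Sigma_k$ of that vector. By \eqref{eq:approx}, the $\Sigma_k$ form a Cauchy sequence, and the covariance of $(\xi_n(p),\xi_n(q))$ converges to their limit $\Sigma$. Comparing characteristic functions, again by \eqref{eq:approx}, shows that $(\xi_n(p),\xi_n(q))$ converges in law to $\mathcal N(0,\Sigma)$.

Finally, for fixed $k$,
\[
\|Y_k(p_n)-Y_k(p)\|_{L^2}\le C\|G_{[0,2^k)}(p_n)-G_{[0,2^k)}(p)\|_{L^2}+C2^kn^{-1/2}\to0
\]
by dominated convergence. Together with \eqref{eq:approx}, this proves the last claim.
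\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
The lower bound is immediate from \eqref{eq:G}. We write $G,H,L$ for the quantities on $[0,n]$ and put $T:=n\ell-\rho-C_0-1$. Let $p$ maximize $G(p)-pT$ on $[0,P]$. By \eqref{eq:slater}, $T>0$ and $p<P$.

\step1 A short and a long almost minimizer.

We claim that there are $\rho$-separated configurations $y_\pm$ with
\begin{equation}\label{eq:ypm}
H(y_\pm)+pL(y_\pm)\le G(p)+1,\qquad L(y_-)\le T+1,\qquad L(y_+)\ge T-1\ \text{ if }p>0.
\end{equation}
For small $h>0$, let $y_-$ be $\rho$-separated and minimize \eqref{eq:G} at pressure $p+h$ up to an error $h$. By the choice of $p$,
\[
G(p)+hL(y_-)\le H(y_-)+(p+h)L(y_-)\le G(p+h)+h\le G(p)+h(T+1).
\]
This gives both claims on $y_-$ if $h(T+1)\le1$.

If $p=0$, we take $y_+:=y_-$. Otherwise we choose $y_+$ in the same way at pressure $p-h$, with $h\le\min\{1,p/2\}$, and find
\[
G(p)-hL(y_+)\le H(y_+)+(p-h)L(y_+)\le G(p)-h(T-1).
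\]
Hence $L(y_+)\ge T-1$. Since $H(y_+)\ge G(0)$, we also have $\frac p2L(y_+)\le G(p)+1-G(0)$. So $L(y_+)$ stays bounded as $h\to0$, and \eqref{eq:ypm} follows for small $h$.

\step2 Splicing.

For $0\le c<n$ let $I_c:=[0,c]$ and $I_c':=[c+1,n]$. For $y=y_\pm$, the estimates \eqref{eq:cut}, \eqref{eq:additive} and \eqref{eq:ypm} give
\[
\sum_{I\in\{I_c,I_c'\}}\big(H_I(y)+pL_I(y)-G_I(p)\big)+p(y^{c+1}-y^c)\le Cn^{2-\beta}.
\]
All three terms on the left are nonnegative, so each of them is at most $Cn^{2-\beta}$. With $l_c:=L_{I_c}(y_+)+L_{I_c'}(y_-)$, another application of \eqref{eq:additive} yields
\begin{equation}\label{eq:splice}
H_{I_c}(y_+)+H_{I_c'}(y_-)\le G(p)-pl_c+Cn^{2-\beta},\qquad p(y_+^{c+1}-y_+^c)\le Cn^{2-\beta}.
\end{equation}

We have $l_0\le T+1$. Let $c$ be the largest index with $l_c\le T+1$. The number $l_c+y_+^{c+1}-y_+^c$ is at least $l_{c+1}>T+1$ if $c<n-1$, and it equals $L(y_+)$ if $c=n-1$. In both cases \eqref{eq:ypm} and \eqref{eq:splice} imply $pl_c\ge p(T-1)-Cn^{2-\beta}$.

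Now join $y_+|_{I_c}$ and $y_-|_{I_c'}$ by a gap of width $n\ell-l_c\ge\rho+C_0$. The result has length $n\ell$, and \eqref{eq:join} and \eqref{eq:splice} give
\[
n\inf E_n^\ell\le G(p)-p(T-1)+Cn^{2-\beta}\le G(p)-pn\ell+Cn^{2-\beta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}\label{sec:pfrate}

Let $[p_-,p_+]=-\partial\Jh(\ell)$ and $P:=p_++1$. Define the concave functions
\[
\phi(p):=g(p)-p\ell-\Jh(\ell),\qquad\Phi_n(p):=\frac1nG_{[0,n]}(p)-p\ell-\Jh(\ell)=\phi(p)+\frac{\xi_n(p)}{\sqrt n}.
\]
Then $\phi\le0$, with equality exactly on $[p_-,p_+]$. Condition \eqref{eq:slater} reads $\Phi_n(P)-\Phi_n(p_+)<-(\rho+C_0+1)/n$. By Proposition~\ref{prop:gap}, there is thus a deterministic $n_0$ such that for $n\ge n_0$,
\begin{equation}\label{eq:reduce}
\Phi_n(P)-\Phi_n(p_+)\le\tfrac12\phi(P)\quad\Longrightarrow\quad\Big|\inf E_n^\ell-\Jh(\ell)-\max_{[0,P]}\Phi_n\Big|\le Cn^{1-\beta}.
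\end{equation}
For $0<\sigma<-\phi(P)$, let $[q_-,q_+]:=\{p\ge0:\phi(p)\ge-\sigma\}\subset[0,P)$, and let $q_0$ be the midpoint of this interval. We have $\phi(q_+)=-\sigma$, and either $q_-=0$ or $\phi(q_-)=-\sigma$.

\step1 The rate.

Suppose that $|\Phi_n-\phi|\le\sigma/4$ at the five points $q_-,q_0,q_+,p_+,P$. Then the premise of \eqref{eq:reduce} holds. Moreover, $\Phi_n(q_+)<\Phi_n(p_+)$, and $\Phi_n(q_-)<\Phi_n(p_+)$ unless $q_-=0$. Lemma~\ref{lem:concave} gives
\[
-\frac\sigma4\le\Phi_n(p_+)\le\max_{[0,P]}\Phi_n\le\frac\sigma4+\frac\sigma2+\frac{5\sigma}2\le4\sigma.
\]
Take $\sigma=4C_1tr_n$, where $C_1$ is the constant of Proposition~\ref{prop:fluct}~(i). Our supposition then fails with probability at most $5e^{-t^2}$. Since $n^{1-\beta}\le Cr_n$, assertion (i) follows. Here we choose the constant in the theorem so large that $1\le t\le(Cr_n)^{-1}$ forces $n\ge n_0$ and $\sigma<-\phi(P)$.

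\step2 The limit law.

Let $\beta>3/2$, and write $o_\PP(1)$ for terms that tend to zero in probability. Put $p_0:=(p_-+p_+)/2$. Since $\Phi_n$ is concave and $\phi$ vanishes on $[p_-,p_+]$, the variable $2\xi_n(p_0)-\xi_n(p_-)-\xi_n(p_+)$ is nonnegative. Its mean tends to zero by Proposition~\ref{prop:fluct}~(i), so it is $o_\PP(1)$.

Fix $\epsilon>0$ and take $\sigma=\epsilon/\sqrt n$. Then $q_\bullet\to p_\bullet$ for $\bullet\in\{-,0,+\}$, and Proposition~\ref{prop:fluct}~(ii) gives
\[
\sqrt n\,\Phi_n(q_\bullet)=\xi_n(p_\bullet)+\sqrt n\,\phi(q_\bullet)+o_\PP(1),\qquad-\epsilon\le\sqrt n\,\phi(q_\bullet)\le0.
\]
With probability tending to one, we therefore have $\Phi_n(q_+)<\Phi_n(p_+)$, and $\Phi_n(q_-)<\Phi_n(p_-)$ unless $q_-=0$. By Lemma~\ref{lem:concave},
\[
\max\{\xi_n(p_-),\xi_n(p_+)\}\le\sqrt n\max_{[0,P]}\Phi_n\le\max\{\xi_n(p_-),\xi_n(p_+)\}+2\epsilon+o_\PP(1).
\]
The premise of \eqref{eq:reduce} also holds with probability tending to one, and $n^{3/2-\beta}\to0$. As $\epsilon$ is arbitrary,
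\[
\sqrt n\,\big(\inf E_n^\ell-\Jh(\ell)\big)=\max\{\xi_n(p_-),\xi_n(p_+)\}+o_\PP(1).
\]
Proposition~\ref{prop:fluct}~(ii) completes the proof.\qed

\subsection{Examples, proofs of Propositions~\ref{prop:classes} and~\ref{prop:sharp}}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
In both classes $\sum_j\E[|J_j(z)|]<\infty$ for every $z>0$. Testing with $y^i=iz$ gives $g(p)\le\sum_j\E[J_j(z)]+pz$. Hence $z_*=0$ once stability is known.

(i) In \cite{LNSS} there are constants $b,d$ such that, for $j\le K$, we have $J_j\ge-d$ everywhere and $J_j\le b$ on $[d,\infty)$. Thus (J2) holds with $R=Kd$ and $w_j=(b+d)1_{\{j\le K\}}$, and (J4) holds with $\rho=0$. The two energy densities agree at every $\ell>0$, since both are the almost sure limit of $\inf E_n^\ell$. Both are $+\infty$ on $(-\infty,0]$: for ours this follows from the lower semicontinuous formula \eqref{eq:Jhom}, which gives $\Jh(0)=\sup g=\Jh(0+)$, and from the blow-up at $0$ shown in \cite{LNSS}.

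(ii) Condition (J2) holds with $R=0$ and $w_j=A_j(j\eta)^{-\gamma}+B_j(j\eta)^{-\beta}$. Let $z^k>0$ be the widths of the gaps of $y$. By convexity,
\[
(y^{i+j}-y^i)^{-\beta}\le j^{-\beta-1}\sum_{k=i}^{i+j-1}(z^k)^{-\beta}.
\]
With $\bar B:=\sum_jj^{-\beta-1}\sum_{s=0}^{j-1}B_j\circ\tau_{-s}$ we obtain
\[
H_I(y)\ge\sum_k\big(A_1(\tau_k\omega)(z^k)^{-\gamma}-\bar B(\tau_k\omega)(z^k)^{-\beta}\big)\ge-C\sum_k\big(\bar B^{\gamma/(\gamma-\beta)}A_1^{-\beta/(\gamma-\beta)}\big)(\tau_k\omega).
\]
We have $\bar B\in L^\kappa(\Omega)$ by Minkowski's inequality. The last summand is therefore integrable by the Cauchy--Schwarz inequality, and the chain is stable.

Now let $A_j,B_j,A_1^{-1}\le C$. The bounds in (J4) hold for every $\rho>0$ and a suitable $C_0$. For the separation we use a standard local modification, compare \cite{GR,JKST}. Given $y$ with positive gaps, replace every $z^k$ by $\max\{z^k,t\}$ and let $t$ increase to $\rho$. The partial derivative of $H_I+pL_I$ with respect to a gap of the current minimal width $t$ is at most
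\[
P-\gamma C^{-1}t^{-\gamma-1}+\beta C\sum_{j\ge1}j\,(jt)^{-\beta-1}.
\]
This is negative for $t\le\rho$ if $\rho=\rho(P)$ is small enough. So the modification does not increase $H_I+pL_I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We set $J_1=+\infty$ on $(-\infty,0)$ and specify the potentials on $[0,\infty)$.

(i) Let $K=1$, and let $\omega_i$ be independent and uniform on $\{1,2\}$. Put $J_1(\omega,z)=0$ for $z\ge\omega_0$ and $J_1=+\infty$ otherwise. Then $g(p)=\frac32p$ and $z_*=\frac32$. If $\sum_{i=0}^{n-1}\omega_i>\frac32n$, then $E_n^{3/2}\equiv+\infty$. Otherwise its minimum is $0$. Almost surely both cases occur infinitely often. By compactness, there is a function at which the $\Gamma$-liminf is $0$ and the $\Gamma$-limsup is $+\infty$.

(ii) Let $J_j=1_{[1,2]}$ if $j=k!$ for some $k\ge2$, and $J_j=0$ otherwise. Then (J2) holds for $\eta>2$. Take $\ell=\frac32$ and $u(x)=\frac32x$. Nondecreasing functions with these boundary values that converge to $u$ in $L^1$ converge uniformly. For $n=2\cdot k!$ large, all bonds of range $n/2$ then have strain in $[1,2]$, so the energy is at least $\frac12$.

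For $n=(k+1)!-1$, only bonds of range at most $k!$ can contribute. Let $y$ be piecewise constant with $\lfloor\sqrt k\rfloor$ equal and evenly spaced jumps. For large $k$ each jump exceeds $2\cdot k!$, so each of these bonds has strain $0$ or strain larger than $2$. The energy vanishes, and the deformations converge to $u$. Hence the $\Gamma$-limit does not exist at $u$.

(iii) Let the $\omega_i$ be independent standard Gaussian variables, and let $J_j(\omega,z)=j^{-\beta}\operatorname{sgn}(\omega_0+\dots+\omega_j)$ for all $z\ge0$. Then $g=0$, and $X_n:=\inf E_n^\ell$ is the energy of every admissible deformation. With $Z:=(n+1)^{-1/2}\sum_{i=0}^n\omega_i$,
\[
\|X_n\|_{L^2}\ge\E[X_nZ]=\frac{\E[|\omega_0|]}{n\sqrt{n+1}}\sum_{j=1}^n(n+1-j)j^{-\beta}\sqrt{j+1}\ge cr_n.
\]
Since $X_n$ is uniformly bounded, Theorem~\ref{thm:rate}~(i) gives $\|X_n\|_{L^4}\le Cr_n$. The claim follows from the Paley--Zygmund inequality.

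(iv) Let $c_j\ge0$ be summable, and let $J_j(0)=-c_j$ and $J_j(z)=0$ for $z>0$. Assumption~\ref{ass:main} holds, and so do the bounds in (J4) for all $\rho>0$ and all $\beta$. We have $g\equiv-\sum_jc_j$, and therefore $\inf E_n^\ell-\Jh(\ell)\ge\sum_{j>n}c_j$.

(v) Let $K=1$ and let $\omega_i$ be as in (i). Put $J_1(\omega,0)=+\infty$ and
\[
J_1(\omega,z)=\frac1z-\frac1{\omega_0}-1\quad\text{for }0<z\le\omega_0,\qquad J_1(\omega,z)=-\frac{\omega_0}z\quad\text{for }z\ge\omega_0.
\]
These potentials belong to the class of \cite{LNSS}. The minimum of $J_1(\omega,z)+pz$ over $z$ equals $-1+p\omega_0$ if $p\le\omega_0^{-2}$, and it is smaller otherwise. For $\ell=\frac32$ we thus have $[p_-,p_+]=[0,\frac14]$, $Z_-=0$ and $Z_+\sim\mathcal N(0,\frac1{64})$. The limit law is that of $\max\{0,Z_+\}$.
\end{proof}

\appendix

\section{Appendix}

\begin{theorem}[Kingman, see {\cite[Theorem~10.1]{Walters}}]\label{thm:kingman}
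Let $X_N:\Omega\to[-\infty,\infty)$ be measurable, with $X_1^+$ integrable and $X_{N+M}\le X_N+X_M\circ\tau_N$ almost surely, where $\tau$ is measure preserving and ergodic. Then almost surely
\[
\lim_{N\to\infty}\frac{X_N}N=\lim_{N\to\infty}\frac{\E[X_N]}N=\inf_N\frac{\E[X_N]}N\in[-\infty,\infty).
\]
\end{theorem}

\begin{theorem}[Hoeffding \cite{Hoeffding}]\label{thm:hoeffding}
Let $X$ be a sum of $M$ independent centred random variables, each bounded in modulus by $a$. Then $\PP(|X|\ge t)\le2\exp(-t^2/(2Ma^2))$ for $t>0$. Consequently, $\|X\|_{L^\nu}\le Ca\sqrt{\nu M}$ for $\nu\ge1$, with a universal constant $C$.
\end{theorem}

\begin{lemma}\label{lem:concave}
Let $\Phi$ be concave and continuous on $[0,P]$, let $0\le q_-<q_+\le P$, and let $q_0=(q_-+q_+)/2$. Suppose that $\Phi(q_+)<\max_{[q_-,q_+]}\Phi$, and that $q_-=0$ or $\Phi(q_-)<\max_{[q_-,q_+]}\Phi$. Then
\[
\max_{[0,P]}\Phi\le\max\{\Phi(q_-),\Phi(q_+)\}+2\Phi(q_0)-\Phi(q_-)-\Phi(q_+).
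\]
\end{lemma}

\begin{proof}
By concavity, the maximum is attained in $[q_-,q_+]$. Let $f$ be the difference between $\Phi$ and its chord over this interval. Then $f$ is concave and vanishes at $q_\pm$, so $f\le2f(q_0)$ on $[q_-,q_+]$.
\end{proof}

\end{document}
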